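\documentclass{article}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[section]{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ct}{^{\mathsf{H}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Xiub}{\Xi_{\mathrm{ub}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
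\newtheorem{remark}[theorem]{Remark}

\title{Global Convergence and Sharp Rates for Hybrid Expansion-Contraction\\ and the Optimization of Passive Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze two algorithms for the largest parameter $\Xi$ at which a parametric linear system of order $n$ is passive: the midpoint iteration of Mehrmann and Van Dooren, and the method of Mitchell and Van Dooren based on Hybrid Expansion-Contraction (HEC). Only local results under genericity assumptions were known. We prove that both converge globally for every minimal system. With $m$ inputs, HEC is called at most $4n(2n+m)$ times, and order $n^2$ calls can occur even for $m=1$. HEC is not always quadratically convergent: its order of convergence to $\Xi$ is at least $2n/(2n-1)$, and this bound is attained. The midpoint iteration, in contrast, always converges quadratically, and so does a centered version of HEC that we introduce.
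\end{abstract}

\section{Introduction}
\label{sec:intro}

A model that is passive may cease to be so when its coefficients are perturbed, and how easily this happens depends on the chosen realization. Mehrmann and Van Dooren \cite{MehV20,MehV20a} showed that the search for the most robust realization leads to one number, the largest value $\Xi$ of a real parameter $\xi$ for which a shifted model $\M_\xi$ is passive. This number is the root of $\min_\omega\gamma(\xi,\omega)$, where $\omega$ is the frequency and $\gamma$ is the smallest eigenvalue of a Hermitian matrix function.

Two fast methods are available for $\Xi$. The \emph{midpoint iteration} \cite{MehV20,MehV20a} solves a large eigenvalue problem to find the frequency intervals on which $\gamma$ is negative, and then decreases $\xi$ until $\gamma$ vanishes at the midpoint of the longest one. The \emph{HEC-based algorithm} of Mitchell and Van Dooren \cite{MitV22} builds on the Hybrid Expansion-Contraction (HEC) method of \cite{MitO16}. It alternates cheap root finding in $\xi$ with local minimization in $\omega$, and it uses the large eigenvalue problem only to decide whether to restart.

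The main convergence theorem for the latter method \cite[Theorem~4.9]{MitV22} gives a quadratic rate under five hypotheses on the limit point and the iterates. The same paper obtains a superlinear rate for the midpoint iteration under generic conditions, and reports that its iterates appear to converge quadratically. It closes with the conjecture that both methods converge to $\Xi$ unconditionally. The obstacle named there is that the negative intervals need not shrink as $\xi$ decreases. We know of no later progress on these questions; the recent extension to descriptor systems \cite{BenPV26} quotes the local result.

In this paper, we determine what happens for an arbitrary minimal system with $n$ states and $m$ inputs.
\begin{enumerate}[(a)]
\item The HEC-based algorithm computes $\Xi$ with at most $4n(2n+m)$ calls to HEC, whatever the tolerance (Theorems~\ref{thm:global} and~\ref{thm:global_d}). For $m=\bigO(n)$, the continuous-time bound is sharp up to a constant factor (Theorem~\ref{thm:many}).
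\item HEC converges to $\Xi$ with Q-order at least $2n/(2n-1)$, with no hypothesis on smoothness, multiplicities or the iterates (Theorems~\ref{thm:rate} and~\ref{thm:carry}). This order is attained for every $n\ge2$ (Theorem~\ref{thm:sharp}), so unconditional quadratic convergence of HEC is false.
\item At its other limit points, HEC is always at least linearly convergent in continuous time (Theorem~\ref{thm:rate}). It can be exactly linear there, and it can be sublinear in discrete time (Theorem~\ref{thm:slow}).
\item The midpoint iteration converges to $\Xi$ globally and Q-quadratically for every system (Theorems~\ref{thm:mid} and~\ref{thm:carry}). Replacing minimization by centering gives an HEC-type method with the same guarantee, whose number of large eigenvalue problems is bounded independently of the tolerance (Corollary~\ref{cor:centered}).
\end{enumerate}
Statement (a) requires us to fix how the subroutines treat two borderline events; see Assumptions~\ref{asm:sign} and~\ref{asm:stop}. These are conventions for the algorithm and do not restrict the system.

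Several ideas come from earlier work. That the midpoint of a level-set interval is unusually close to the optimizer, even at multiple eigenvalues, is the insight of Boyd and Balakrishnan \cite{BoyB90} for the $\mathcal H_\infty$ norm; see also \cite{MitO22}. The midpoint iteration is a relative of the criss-cross method of Burke, Lewis and Overton \cite{BurLO03}, who proved global convergence for pseudospectra and a quadratic rate under a regularity assumption. G\"urb\"uzbalaban and Overton \cite{GurO12} proved nondegeneracy of rightmost points of pseudospectra, which is analogous to Lemma~\ref{lem:trans}(i). Benner and Mitchell \cite{BenM19} replaced eigenvalue problems by root finding in criss-cross methods. Obtaining rates from {\L}ojasiewicz or Puiseux exponents is standard in optimization \cite{AttB09,BolDL09}.

After collecting some tools in \S\ref{sec:prelim}, we treat general root-max problems in \S\ref{sec:hec}. Continuous-time systems are analyzed in \S\ref{sec:cont} and discrete-time systems in \S\ref{sec:disc}. The examples that prove sharpness are in \S\ref{sec:examples}, and \S\ref{sec:conclusion} lists what remains open.

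\section{Preliminaries}
\label{sec:prelim}

Throughout, $\M=\{A,B,C,D\}$ is a minimal complex model with $n\ge1$ states, $m$ inputs and $m$ outputs, and $\T(\lambda)\coloneqq C(\lambda I-A)^{-1}B+D$. The spectral abscissa and spectral radius of $A$ are $\alpha(A)$ and $\rho(A)$. As in \cite{MitV22}, all computations are exact.

We write $a_k\asymp b_k$ if $a_k/b_k$ eventually lies between two positive constants. A sequence with errors $e_k>0$ has \emph{Q-order at least $r$} if $e_{k+1}=\bigO(e_k^r)$, and \emph{exactly $r$} if $e_{k+1}\asymp e_k^r$. It converges \emph{at least Q-linearly} if $\limsup e_{k+1}/e_k<1$.

We use three classical facts.
\begin{enumerate}[(F1)]
\item (Rellich; see \cite[Chapter~II]{Kat80}.) An analytic Hermitian family $H(y)$ can be written near $y=0$ as $U(y)\diag(\mu_j(y))U(y)\ct$, with $U$ unitary and with $U$ and the real \emph{branches} $\mu_j$ analytic. If the columns of $V$ are an orthonormal basis of an eigenspace of $H(0)$, then the slopes $\mu_j'(0)$ of the corresponding branches are the eigenvalues of $V\ct H'(0)V$.
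\item (See \cite{BocCR98}.) A set defined by polynomial inequalities, Boolean operations and quantifiers is semialgebraic. A semialgebraic subset of $\R$ is a finite union of points and intervals. A semialgebraic function of $\xi$ is given, for small $\xi-a>0$, by a convergent Puiseux series in $\xi-a$. Over such $\xi$, a semialgebraic planar set with finite $\xi$-slices is a finite union of graphs of such functions.
\item Let a polynomial in $\xi$, $\zeta$ and possibly further variables have degree between $1$ and $2n$ in $\zeta$, and at most $2n+m$ in $\xi$. Let $Q$ be its squarefree part. The resultant of $Q$ and $\partial_\zeta Q$ with respect to $\zeta$ is a nonzero polynomial that vanishes whenever $Q$ and $\partial_\zeta Q$ have a common zero. By Sylvester's determinant, its degree in $\xi$ is at most $(4n-1)(2n+m)$.
\end{enumerate}
We also need an elementary case of Hopf's lemma.

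\begin{lemma}
\label{lem:hopf}
Let $h$ be analytic and nonconstant near $s_0$, with $\Re h(s_0)=0$. If $\Re h\ge0$ near $s_0$ on one side of a $C^1$ arc through $s_0$, then the gradient of $\Re h$ at $s_0$ is nonzero and normal to the arc.
\end{lemma}
\begin{proof}
Write $h(s)-h(s_0)=a(s-s_0)^j(1+o(1))$ with $a\ne0$. Then $\Re(a\eul^{\ii j\theta})\ge0$ for all directions $\theta$ pointing into the given side. These directions fill an interval of length $\pi$, which forces $j=1$ and makes the gradient point along the inner normal.
\end{proof}

\section{Root-max problems and the order of HEC}
\label{sec:hec}

A root-max problem \cite[\S3]{MitV22} asks for a root of $\max_{x\in\mathcal D}g(\eps,x)$, where $\mathcal D\subset\R^N$ is compact. HEC alternates a \emph{contraction}, which finds a root in $\eps$, with an \emph{expansion}, which finds a stationary point in $x$. If it does not stop, it produces values $\eps_k$ decreasing to a limit $\tilde\eps$ and points $x_k$ with
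\begin{equation}
\label{eq:hec}
g(\eps_{k+1},x_k)=0\quad\text{and}\quad\nabla_xg(\eps_k,x_k)=0\qquad(k\ge1).
\end{equation}
Let $e_k\coloneqq\eps_k-\tilde\eps$, and let $X$ be the set of cluster points of $\{x_k\}$.

\begin{theorem}[Order of HEC]
\label{thm:general}
Suppose that $g$ is $C^2$ with $\partial_\eps g\ne0$ near $\{\tilde\eps\}\times X$. Then $e_{k+1}\asymp|g(\tilde\eps,x_k)|$. Moreover:
\begin{enumerate}[(i),font=\normalfont]
\item if $\dist(x_k,X)=\bigO(e_k)$, the convergence is Q-quadratic;
\item if $|g(\tilde\eps,x)|^\theta\le c\|\nabla_xg(\tilde\eps,x)\|$ near $X$ for some $\theta\in(0,1)$ and $c>0$, the Q-order is at least $1/\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
As $\dist(x_k,X)\to0$, the first claim follows from the first equation in \eqref{eq:hec} and the mean value theorem. By \eqref{eq:hec}, both $g(\tilde\eps,\cdot)$ and its gradient vanish on $X$. Hence $|g(\tilde\eps,x_k)|=\bigO(\dist(x_k,X)^2)$, which gives (i). The second equation in \eqref{eq:hec} yields $\|\nabla_xg(\tilde\eps,x_k)\|=\bigO(e_k)$, which gives (ii).
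\end{proof}

Part (i) contains \cite[Theorem~3.10]{MitV22}, where the iterates lie on a single twice differentiable path. Part (ii) needs no path. It applies with $\theta=\frac12$ when the Hessian in $x$ is nonsingular on $X$, and with some $\theta<1$ whenever $g$ is real analytic, by the {\L}ojasiewicz gradient inequality \cite{Loj63}. For passive systems, we must also handle multiple eigenvalues, verify the condition on $\partial_\eps g$, and determine the exponent.

\section{Continuous-time passive systems}
\label{sec:cont}

\subsection{The root-min problem and its zeros}

Let $\M_\xi\coloneqq\{A+\frac\xi2I,B,C,D-\frac\xi2I\}$, and let $\Xi$ be the supremum of all $\xi$ for which $\M_\xi$ is strictly passive. With $s=\ii\omega-\frac\xi2$ and $F(s)\coloneqq\T(s)+sI$, twice the Hermitian part of the transfer function of $\M_\xi$ at $\ii\omega$ is
\[
\Phi(\xi,\omega)\coloneqq F(s)+F(s)\ct=\T(s)+\T(s)\ct-\xi I .
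\]
Set $\gamma(\xi,\omega)\coloneqq\lambda_{\min}(\Phi(\xi,\omega))$. We write $\gamma_\xi$ for its restriction to fixed $\xi$, and $\gamma_\omega$ for its restriction to fixed $\omega$.

We recall from \cite{MehV20} and \cite[\S4.1]{MitV22} that
\[
\Xi\le\Xiub\coloneqq\min\{-2\alpha(A),\lambda_{\min}(D+D\ct)\},
\]
and that for $\xi<\Xiub$, the infimum of $\gamma_\xi$ is positive, zero or negative according as $\xi<\Xi$, $\xi=\Xi$ or $\xi>\Xi$. The algorithms start at some $\xi_0<\Xiub$ and stop at once if $\xi_0\le\Xi$. We therefore fix $\xi_0\in(\Xi,\Xiub)$ and consider only $\xi\le\xi_0$. There $\Phi$ is analytic and $\Phi\to D+D\ct-\xi I\succ0$ as $|\omega|\to\infty$, so the set where $\gamma\le0$ is compact.

Taking a Schur complement shows that
\begin{equation}
\label{eq:P}
P(\xi,\omega)\coloneqq\det\begin{bmatrix}0&A-sI&B\\A\ct-\bar sI&0&C\ct\\B\ct&C&D+D\ct-\xi I\end{bmatrix}
=\pm|\det(A-sI)|^2\det\Phi(\xi,\omega).
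\end{equation}
This polynomial has degree at most $2n+m$ in $\xi$, and degree exactly $2n$ in $\omega$ for each $\xi\le\xi_0$. Finding its roots in $\omega$ is the \emph{large eigenvalue problem}.

\begin{definition}
\label{def:main}
A \emph{negative interval} of $\gamma_\xi$ is a connected component of $\{\omega:\gamma_\xi(\omega)<0\}$. A point $\omega$ is \emph{stationary} for $\gamma_\xi$ if, at $(\xi,\omega)$, some unit vector $v$ satisfies
\begin{equation}
\label{eq:stat}
\Phi v=\gamma v\quad\text{and}\quad v\ct(\partial_\omega\Phi)v=0 .
\end{equation}
A zero $(\xi,\omega)$ of $\gamma$ is \emph{transversal} if $\partial_\xi\Phi$ is negative definite on the kernel of $\Phi$ there. Its \emph{order} is the highest order to which a branch of $\Phi(\xi,\cdot)$ vanishes at $\omega$.
\end{definition}

By (F1), stationarity means that $0$ lies between the one-sided derivatives of $\gamma_\xi$. It thus covers all local minimizers and all points with $\gamma_\xi'=0$, and it is preserved under limits. By \eqref{eq:P}, every zero has order at most $2n$.

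\begin{lemma}
\label{lem:trans}
\begin{enumerate}[(i),font=\normalfont]
\item Every zero of $\gamma$ with $\xi=\Xi$ is transversal.
\item Near a transversal zero, $\gamma(\xi',\omega)-\gamma(\xi,\omega)$ lies between two positive constant multiples of $\xi-\xi'$ whenever $\xi'<\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a unit vector $v$, the function $v\ct(\T(s)+\T(s)\ct)v$ is bounded and harmonic on $\Re s\ge-\Xi/2$, and it is at least $\Xi$ on the boundary. By the minimum principle, $\Phi(\xi,\omega)\succeq(\Xi-\xi)I$ for $\xi\le\Xi$. If $\Phi(\Xi,\omega)v=0$, it follows that $v\ct\partial_\xi\Phi(\Xi,\omega)v\le-1$. This proves (i).

The upper bound in (ii) holds because $\gamma$ is locally Lipschitz. For the lower bound, let $v$ be a unit eigenvector for $\gamma(\xi',\omega)$. Near the zero, $v$ is close to the kernel, so $v\ct(\partial_\xi\Phi)v\le-c<0$ on the segment from $\xi'$ to $\xi$. Hence $\gamma(\xi,\omega)\le v\ct\Phi(\xi,\omega)v\le\gamma(\xi',\omega)-c(\xi-\xi')$.
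\end{proof}

\subsection{Global convergence of the HEC-based algorithm}
\label{sec:global}

A \emph{run} of HEC starts at a point where $\gamma<0$. Given $(\xi_k,\omega_k)$, the contraction returns any root $\xi_{k+1}<\xi_k$ of $\gamma_{\omega_k}$; necessarily $\xi_{k+1}\ge\Xi$. The run may then stop, but only if $\omega_k$ is stationary for $\gamma_{\xi_{k+1}}$. Otherwise, the expansion returns any stationary point $\omega_{k+1}$ of $\gamma_{\xi_{k+1}}$ with negative value.

The \emph{final value} $\tilde\xi$ of a run is its last $\xi_k$, or the limit if the run is infinite. In the infinite case, $(\xi_k,\omega_k)$ and $(\xi_{k+1},\omega_k)$ have the same cluster points, and so each cluster point is a stationary zero of $\gamma$.

The HEC-based algorithm \cite[Algorithm~4.1]{MitV22} has a tolerance $\tau\in[0,1)$. After each run it sets $\xi\gets\tilde\xi-\tau|\tilde\xi|$ and solves the large eigenvalue problem. It returns $\xi$ if $\gamma_\xi$ has no negative interval, and otherwise starts a new run at the midpoint of one.

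\begin{assumption}
\label{asm:sign}
Each contraction returns a root at which $\gamma_{\omega_k}$ changes sign.
\end{assumption}

Such a root always exists, since $\gamma_{\omega_k}$ is positive below $\Xi$ and has finitely many roots. A bracketing method, as prescribed in \cite{MitV22}, converges to one unless a trial point falls exactly on a root without a sign change. We use the assumption only to count runs.

\begin{theorem}[Global convergence of the HEC-based algorithm]
\label{thm:global}
Under Assumption~\ref{asm:sign}, the final values of all runs lie in a fixed set of at most $4n(2n+m)$ numbers. Consequently, for every $\tau\in[0,1)$ and every choice of negative intervals, the algorithm stops after at most $4n(2n+m)$ runs and returns $\xi$ with $0\le\Xi-\xi\le\tau|\Xi|$.
\end{theorem}
\begin{proof}
Let $Q$ be the squarefree part of $P$, and let $R(\xi)$ be the resultant in (F3) with $\zeta=\omega$. We show that every final value $\tilde\xi$ is a root of $R$. Let $\tilde\omega$ be the last frequency of the run, or a cluster point. Then $(\tilde\xi,\tilde\omega)$ is a stationary zero of $\gamma$. By Assumption~\ref{asm:sign}, it lies in the closure of $\{\gamma>0\}$.

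Suppose that $R(\tilde\xi)\ne0$. Then $\partial_\omega Q(\tilde\xi,\tilde\omega)\ne0$, so the nearby real zeros of $P$ lie on an analytic arc $\omega=w(\xi)$. The function $\gamma$ has constant sign on each side of this arc, and hence it is positive on at least one side. Take $v$ from \eqref{eq:stat} and put $h\coloneqq2v\ct Fv$. This function is nonconstant because $F(s)/s\to I$ at infinity. Also, $\Re h=v\ct\Phi v\ge\gamma$, with equality at $(\tilde\xi,\tilde\omega)$. By Lemma~\ref{lem:hopf}, the gradient of $\Re h$ there is nonzero and normal to the arc. As the arc is a graph over $\xi$, we get $v\ct(\partial_\omega\Phi)v\ne0$, contradicting \eqref{eq:stat}.

The final values of successive runs decrease strictly, so the number of runs is at most $\deg R$. On return, $\xi=\tilde\xi-\tau|\tilde\xi|\le\Xi\le\tilde\xi$. If $\tilde\xi>0$, then $\Xi-\xi\le\Xi-(1-\tau)\Xi=\tau\Xi$. If $\tilde\xi\le0$, then $\Xi-\xi\le\tau|\tilde\xi|\le\tau|\Xi|$.
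\end{proof}

\subsection{Rates of convergence of HEC}

\begin{theorem}[Unconditional rates for HEC]
\label{thm:rate}
Consider an infinite run with limit $\tilde\xi$, and let $W$ be the set of cluster points of $\{\omega_k\}$.
\begin{enumerate}[(i),font=\normalfont]
\item The sequence $\{\xi_k\}$ converges at least Q-linearly.
\item Suppose that the zeros $(\tilde\xi,\tilde\omega)$, $\tilde\omega\in W$, are transversal, as is always the case when $\tilde\xi=\Xi$. If $q$ is the largest of their orders, then $2\le q\le2n$, and the Q-order of $\{\xi_k\}$ is at least
\[
\frac{q}{q-1}\ge\frac{2n}{2n-1}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $e_k\coloneqq\xi_k-\tilde\xi>0$. We begin with (ii). Since $\gamma(\xi_{k+1},\omega_k)=0$ and $W$ is compact, Lemma~\ref{lem:trans} gives
\begin{equation}
\label{eq:step}
e_{k+1}\asymp\gamma(\tilde\xi,\omega_k)>0 .
\end{equation}
The set $W$ is finite by \eqref{eq:P}. It therefore suffices to treat the iterates near one $\tilde\omega\in W$, and to let $q$ be the order of that zero. Put $y_k\coloneqq\omega_k-\tilde\omega$, and use (F1) to write $\Phi(\tilde\xi,\tilde\omega+y)=U\Lambda U\ct$ with $\Lambda=\diag(\mu_j(y))$. Let $q_j\ge0$ be the order of vanishing of $\mu_j$ at $0$. By \eqref{eq:step}, all $\mu_j(y_k)$ are positive. Hence, for some $c>0$,
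\begin{equation}
\label{eq:branches}
e_{k+1}\asymp|y_k|^q,\qquad\text{and}\qquad\sign(y_k)\mu_j'(y_k)\ge c|y_k|^{q-1}\quad\text{if }q_j\ge1 .
\end{equation}

Let $v$ satisfy \eqref{eq:stat} at $(\xi_k,\omega_k)$, and put $w\coloneqq U(y_k)\ct v$. We have $\gamma(\xi_k,\omega_k)=\bigO(e_k)$. Replacing $\xi_k$ by $\tilde\xi$ changes $\Phi$ and $\partial_\omega\Phi$ by $\bigO(e_k)$, so
\[
\|\Lambda w\|=\bigO(e_k)\quad\text{and}\quad w\ct\Lambda'w+2\Re(v\ct U'\Lambda w)=\bigO(e_k)
\]
at $y=y_k$. Thus $\sum_j\mu_j'(y_k)|w_j|^2=\bigO(e_k)$. If $q_j=0$, then $w_j=\bigO(e_k)$, so the branches with $q_j\ge1$ carry at least half of $\|w\|^2=1$. Now \eqref{eq:branches} gives $|y_k|^{q-1}=\bigO(e_k)$. It follows that $q\ge2$ and $e_{k+1}=\bigO(e_k^{q/(q-1)})$.

For (i), suppose that $e_{k+1}/e_k\to1$ along a subsequence. We pass to further subsequences without comment, and assume that $\omega_k\to\tilde\omega$. Identify $(\xi,\omega)$ with $s$, and let $s_k$, $s_k'$ and $\tilde s$ correspond to $(\xi_k,\omega_k)$, $(\xi_{k+1},\omega_k)$ and $(\tilde\xi,\tilde\omega)$.

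Each $\gamma_\xi$ has finitely many zeros and finitely many stationary points with negative value. Otherwise, by (F2), it would equal a constant $\lambda\le0$ on an interval. The rational function $\det(\Phi(\xi,\cdot)-\lambda I)$ would then vanish identically, although it is nonzero at infinity. So by (F2), we may assume that the $s_k$ lie on one Puiseux arc $\Sigma$ of stationary points with negative value, and the $s_k'$ on one Puiseux arc $\Sigma'$ of zeros. Both arcs are parameterized by $e=\xi-\tilde\xi>0$ and end at $\tilde s$.

Let $d_k\coloneqq\dist(s_k,\Sigma')$, so that $0<d_k\le|s_k-s_k'|=o(e_k)$. The two arcs have the same limiting tangent at $\tilde s$. In the variable $\zeta=(s-s_k)/d_k$, they therefore converge locally uniformly to two parallel lines, one through $0$ and one at distance $1$ from $0$.

Let $g(e)<0$ be the value of $\gamma$ on $\Sigma$. As a Puiseux series, it satisfies $g'(e)=\bigO(|g(e)|/e)$. Take $v_k$ from \eqref{eq:stat} at $s_k$, and put $u_k\coloneqq v_k\ct\Phi v_k$. Then $u_k\ge\gamma$, with equality at $s_k$, so $u_k$ and $\gamma$ have the same derivative along $\Sigma$ there. Since $\partial_\omega u_k(s_k)=0$, this means that $\partial_\xi u_k(s_k)=g'(e_k)$. Define
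\[
h_k(\zeta)\coloneqq2v_k\ct\big(F(s_k+d_k\zeta)-F(s_k)\big)v_k,\qquad M_k\coloneqq\max_{|\zeta|\le1}|h_k(\zeta)| ,
\]
so that $\Re h_k=u_k-g(e_k)$. On $\Sigma'$ we have $\Re h_k\ge|g(e_k)|$, and in particular $M_k\ge|g(e_k)|$. On $\Sigma$, for bounded $\zeta$, we have $\Re h_k\ge g(e)-g(e_k)=o(M_k)$. Finally, $|h_k'(0)|=\bigO(d_k|g'(e_k)|)=o(M_k)$.

Each $h_k$ is a polynomial of degree at most $n+1$ divided by $\det((s_k+d_k\zeta)I-A)$, and this denominator tends to a nonzero constant. Hence $h_k/M_k$ converges locally uniformly to a nonzero polynomial $h$, with $h(0)=h'(0)=0$ and $\Re h\ge0$ on both lines. By the Phragm\'en--Lindel\"of principle, $\Re h\ge0$ on the strip between them. This contradicts Lemma~\ref{lem:hopf}.
\end{proof}

\begin{remark}
The quadratic rate in \cite[Theorem~4.9]{MitV22} is a special case. Its hypotheses (iii) and (iv) make $\partial_\xi\Phi$ a nonzero multiple of the identity on the kernel. This multiple is negative because $\gamma(\xi_k,\omega_k)<\gamma(\xi_{k+1},\omega_k)$. Its hypotheses (i) and (v) give $y_k=\bigO(e_k)$, and then \eqref{eq:branches} applies. At $\Xi$, the single condition that $\gamma_\Xi$ grows quadratically at its minimizers ($q=2$) already suffices, whatever the multiplicities and the number of minimizers.
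\end{remark}

\subsection{The midpoint iteration and a centered version of HEC}

A \emph{midpoint step} from $\xi>\Xi$ takes the midpoint $\omega$ of a negative interval of $\gamma_\xi$ and returns any root $\hat\xi<\xi$ of $\gamma_\omega$. The iteration of \cite{MehV20} uses a longest interval and the smallest root.

\begin{lemma}
\label{lem:mid}
There are $c\ge1$ and $0<\delta_\star\le1/(2c)$ such that the following hold for $\Xi<\xi\le\Xi+\delta_\star$. Every zero of $\gamma_\xi$ is an endpoint of a negative interval, and every midpoint step from $\xi$ satisfies $0\le\hat\xi-\Xi\le c(\xi-\Xi)^2$.
\end{lemma}
\begin{proof}
For $\xi$ near $\Xi$, compactness confines $\{\omega:\gamma_\xi(\omega)\le0\}$ to small neighborhoods of the finitely many zeros of $\gamma_\Xi$. Fix one such zero $\tilde\omega$. The branches of $\Phi(\Xi,\tilde\omega+y)=U\diag(\mu_j)U\ct$ are nonnegative, so $\mu_j(y)=y^{2p_j}\nu_j(y)$ with $\nu_j(0)>0$. Let $p\coloneqq\max_jp_j\ge1$ and
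\[
L(y)\coloneqq U(y)\diag\big(y^{p-p_j}\nu_j(y)^{-1/2}\big).
\]
Then $L$ is analytic, it is invertible for $y\ne0$, and $L(0)$ is a nonzero matrix whose columns lie in the kernel of $\Phi(\Xi,\tilde\omega)$. Write $\Phi(\Xi+e,\tilde\omega+y)=\Phi(\Xi,\tilde\omega+y)-eG(e,y)$ with $G$ analytic. Then
\[
L\ct\Phi(\Xi+e,\tilde\omega+y)L=y^{2p}I-eL\ct GL .
\]
By Lemma~\ref{lem:trans}(i), the largest eigenvalue of $L\ct GL$ is positive at $(0,0)$. So its $2p$th root $\beta(e,y)$ is positive and Lipschitz nearby, and for small $e\ge0$ and $y$,
\begin{equation}
\label{eq:sign}
\sign\gamma(\Xi+e,\tilde\omega+y)=\sign\big(|y|-e^{1/(2p)}\beta(e,y)\big).
\end{equation}
For $y\ne0$ this follows by congruence, and for $y=0$ from Lemma~\ref{lem:trans}(ii).

For small $e>0$, the expression $|y|-e^{1/(2p)}\beta(e,y)$ increases strictly with $|y|$ on each side of $0$. Thus there is exactly one negative interval $(y_-,y_+)$ near $\tilde\omega$, and its endpoints are the only zeros. They satisfy $y_\pm=\pm e^{1/(2p)}\beta(e,y_\pm)$. Since $\beta$ is Lipschitz, the midpoint $y$ satisfies
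\[
2|y|=e^{1/(2p)}|\beta(e,y_+)-\beta(e,y_-)|=\bigO(e^{1/p}).
\]
If $\Xi+\hat e$ is a root at this frequency with $0\le\hat e<e$, then \eqref{eq:sign} gives $\hat e=(|y|/\beta(\hat e,y))^{2p}=\bigO(e^2)$.
\end{proof}

This explains the difference between the two methods. At a zero of order $q=2p$, the midpoint is within $\bigO(e^{2/q})$ of $\tilde\omega$, whereas the minimizer of $\gamma_\xi$ may be at distance of order $e^{1/(q-1)}$.

\begin{theorem}[Global quadratic convergence of the midpoint iteration]
\label{thm:mid}
Suppose that, as long as $\xi_k>\Xi$, the next iterate satisfies $\xi_{k+1}\le\hat\xi_k$, where $\hat\xi_k$ results from a midpoint step on a longest negative interval of $\gamma_{\xi_k}$. For each $\delta>0$, the number of iterates above $\Xi+\delta$ is at most a constant $k(\delta)$ that depends only on $\M$, $\xi_0$ and $\delta$. Either some $\xi_k\le\Xi$, or $\{\xi_k\}$ converges to $\Xi$ Q-quadratically.
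\end{theorem}
\begin{proof}
By continuity and compactness, there is an $\eta>0$ such that $\gamma_\xi$ has a negative interval longer than $2\eta$ for every $\xi\in[\Xi+\delta,\xi_0]$. Cover all frequencies at which $\gamma$ is ever negative by finitely many closed intervals $J_i$ of length $\eta$, and let
\[
S_i\coloneqq\{\xi\in[\Xi+\delta,\xi_0]:\gamma_\xi<0\text{ on all of }J_i\}.
\]
By (F2), each $S_i$ has finitely many connected components. Let $k(\delta)$ be their total number over all $i$.

If $\xi_k>\Xi+\delta$, the midpoint $\omega_k$ lies in some $J_i$, and this $J_i$ is contained in the chosen negative interval. Hence $\xi_k\in S_i$. But $\hat\xi_k\notin S_i$, because $\gamma(\hat\xi_k,\omega_k)=0$. So all later iterates lie below the component of $S_i$ that contains $\xi_k$, and each component is used at most once. This proves the first claim. The second now follows from Lemma~\ref{lem:mid}.
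\end{proof}

Theorem~\ref{thm:mid} covers the iteration of \cite{MehV20}. It also covers the restart values of the HEC-based algorithm when a longest interval is used, even if the runs are cut short after their first contraction and Assumption~\ref{asm:sign} is dropped.

A midpoint step needs only one negative interval. After a contraction, one endpoint is already known, and the other can be found by scalar root finding. This leads to Algorithm~\ref{alg:centered}, whose inner loop, like HEC, only evaluates $\gamma$. We state it with an absolute tolerance.

\begin{algorithm}[ht]
\caption{Centered HEC}
\label{alg:centered}
\begin{algorithmic}[1]
\REQUIRE $\M$, $\xi_0\in(\Xi,\Xiub)$, $\tau\in(0,\frac14]$
\ENSURE $\xi$ with $0\le\Xi-\xi\le\tau$
\STATE $\xi\gets\xi_0$ and $b\gets\lceil\log_2\log_2(1/\tau)\rceil$
\LOOP
\STATE solve the large eigenvalue problem; \textbf{if} $\gamma_\xi$ has no negative interval, \textbf{return} $\xi$
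\STATE $J\gets$ a longest negative interval of $\gamma_\xi$
\FOR{$j=1,\dots,b$}
\STATE $\omega\gets$ the midpoint of $J$, and $\xi\gets$ a root of $\gamma_\omega$ below $\xi$
\STATE \textbf{if} no negative interval of $\gamma_\xi$ has endpoint $\omega$, \textbf{break}
\STATE $J\gets$ such an interval
\ENDFOR
\STATE $\xi\gets\xi-\tau$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{corollary}[Complexity of centered HEC]
\label{cor:centered}
Let $k_\star\coloneqq k(\delta_\star)$, which does not depend on $\tau$. Algorithm~\ref{alg:centered} returns $\xi$ with $0\le\Xi-\xi\le\tau$ after at most $k_\star+2$ large eigenvalue problems and $(k_\star+1)\lceil\log_2\log_2(1/\tau)\rceil$ midpoint steps.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:mid}, at most $k_\star$ outer iterations start above $\Xi+\delta_\star$. Suppose that the next one does not return. By Lemma~\ref{lem:mid}, its inner loop breaks only if $\xi=\Xi$, and after $j$ steps $c(\xi-\Xi)\le2^{-2^j}$. The loop therefore ends with $\xi-\Xi\le\tau$, and the following outer iteration returns. The error bound holds because every root is at least $\Xi$.
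\end{proof}

\section{Discrete-time passive systems}
\label{sec:disc}

We keep the notation of \S\ref{sec:cont} and describe what changes. The parametric model of \cite{MehV20a} is $\M_\xi\coloneqq\frac1{1-\xi}\{A,B,C,D-\xi I\}$, and $\Xiub\coloneqq1-\rho(A)$. The frequency $\omega$ ranges over the circle $\R/2\pi\mathbb Z$, and we set
\[
\Phi(\xi,\omega)\coloneqq\T(z)+\T(z)\ct-2\xi I,\qquad z=(1-\xi)\eul^{\ii\omega}.
\]
This is $1-\xi$ times the function used in \cite[\S5]{MitV22}. The positive factor affects none of the notions in Definition~\ref{def:main}. As before, the sign of $\min\gamma_\xi$ is that of $\Xi-\xi$ for $\xi<\Xiub$. Negative intervals are now arcs. If $\gamma_\xi<0$ everywhere, we regard the whole circle as one interval, with any point as its midpoint.

With $r=1-\xi$, the role of \eqref{eq:P} is played by the polynomial
\[
\chi(\xi,\zeta,\lambda)\coloneqq\det\begin{bmatrix}0&A-r\zeta I&B\\\zeta A\ct-rI&0&\zeta C\ct\\B\ct&C&D+D\ct-(2\xi+\lambda)I\end{bmatrix}.
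\]
For $\zeta=\eul^{\ii\omega}$ and $\xi<\Xiub$, it is a nonzero multiple of $\det(\Phi(\xi,\omega)-\lambda I)$. Its degree is at most $2n+m$ in $\xi$ and at most $2n$ in $\zeta$. It does depend on $\zeta$, as its leading coefficient in $\lambda$ shows.

Two things are new. First, $\det\Phi(\xi,\cdot)$ may vanish identically. This happens for at most $2n+m$ values of $\xi$, and we assume that the negative intervals are available there too. Second, $\Phi$ is no longer harmonic, because $\xi=1-|z|$.

\begin{theorem}[Rates in discrete time]
\label{thm:carry}
Lemmas~\ref{lem:trans} and~\ref{lem:mid}, Theorem~\ref{thm:rate}(ii), Theorem~\ref{thm:mid} and Corollary~\ref{cor:centered} hold in discrete time.
\end{theorem}
\begin{proof}
The minimum principle for $v\ct(\T+\T\ct)v$ on $|z|\ge1-\Xi$, including infinity, gives $\Phi(\xi,\omega)\succeq2(\Xi-\xi)I$ for $\xi\le\Xi$. This proves Lemma~\ref{lem:trans}(i). The other proofs use only analyticity, compactness, semialgebraicity (now in $\xi$, $\cos\omega$ and $\sin\omega$), and the bound $2n$ on the number of zeros of $\det\Phi(\tilde\xi,\cdot)$ or $\det\Phi(\Xi,\cdot)$, counted with multiplicity.

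This bound fails only if the determinant vanishes identically. In Theorem~\ref{thm:rate}(ii), that case is excluded by \eqref{eq:step}. In Lemma~\ref{lem:mid}, it means that $\gamma_\Xi\equiv0$. By Lemma~\ref{lem:trans} and compactness, $\gamma_\xi$ is then negative on the whole circle for all small $\xi-\Xi>0$, and a midpoint step returns $\Xi$ exactly.
\end{proof}

The proof of Theorem~\ref{thm:global} used harmonicity, so counting runs requires a different argument and one more convention. It is always possible to comply with it, since an expansion can be performed whenever $\omega_k$ is not a local minimizer.

\begin{assumption}
\label{asm:stop}
A run stops only if $\omega_k$ is a local minimizer of $\gamma_{\xi_{k+1}}$.
\end{assumption}

\begin{theorem}[Global convergence in discrete time]
\label{thm:global_d}
Under Assumptions~\ref{asm:sign} and~\ref{asm:stop}, the conclusions of Theorem~\ref{thm:global} hold for the discrete-time algorithm \cite[Algorithm~5.1]{MitV22}. Each run may start at any frequency where $\gamma_\xi$ is negative.
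\end{theorem}
\begin{proof}
Let $Q$ be the squarefree part of $\chi$. Write its resultant from (F3) as $\lambda^aR(\xi,\lambda)$ with $R(\cdot,0)\not\equiv0$.

Let $\omega$ be stationary for $\gamma_\xi$, with value $\lambda\ne0$. Each branch $\mu_j$ of $\Phi(\xi,\cdot)$ with $\mu_j(\omega)=\lambda$ satisfies $Q(\xi,\eul^{\ii t},\mu_j(t))=0$ for $t$ near $\omega$. Differentiating gives
\[
\ii\zeta\,\partial_\zeta Q+\mu_j'(\omega)\,\partial_\lambda Q=0\qquad\text{at }(\xi,\eul^{\ii\omega},\lambda).
\]
By (F1) and \eqref{eq:stat}, some convex combination of these slopes $\mu_j'(\omega)$ is zero. Hence $\partial_\zeta Q=0$, and so $R(\xi,\lambda)=0$. By continuity, $R(\tilde\xi,0)=0$ whenever a zero $(\tilde\xi,\tilde\omega)$ of $\gamma$ is a limit of stationary points with negative values. This covers all infinite runs.

Suppose that a run stops at $(\tilde\xi,\tilde\omega)$ and that $\det\Phi(\tilde\xi,\cdot)\not\equiv0$. By Assumption~\ref{asm:stop}, $\gamma(\tilde\xi,\tilde\omega\pm\eta)>0$ for all small $\eta>0$. By Assumption~\ref{asm:sign}, $\gamma(\xi,\tilde\omega)<0$ for some $\xi$ arbitrarily close to $\tilde\xi$. For such $\xi$, the function $\gamma_\xi$ has a local minimizer with negative value in $(\tilde\omega-\eta,\tilde\omega+\eta)$. So again $R(\tilde\xi,0)=0$.

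In total there are at most $(4n-1)(2n+m)+(2n+m)=4n(2n+m)$ final values. The rest of the proof of Theorem~\ref{thm:global} is unchanged.
\end{proof}

\section{Examples}
\label{sec:examples}

All systems in this section have $m=1$. In continuous time we write $s=x+\ii y$, so that $x=-\xi/2$ and $y=\omega$. Replacing $\M$ by $\M_c$ translates $\xi$, so the special role of $\xi=0$ below is immaterial.

\subsection{The order $2n/(2n-1)$ is attained}

\begin{theorem}
\label{thm:sharp}
For every $n\ge2$, in both continuous and discrete time, there is a system of order $n$ for which every infinite run with limit $\Xi$ has Q-order exactly $2n/(2n-1)$. Every run that starts sufficiently near the zero of $\gamma_\Xi$, but at a different frequency, is of this kind.
\end{theorem}
\begin{proof}
Let $w(t)\coloneqq t^{2n}/((t-1)^2+1)^n$. Let $\T$ be $1$ plus twice the principal part of $w(-\ii s)$ at its pole $s=-1+\ii$. Then $\T$ has order $n$ and $\Re\T(\ii t)=w(t)$. Thus $\Xi=0<\Xiub=2$, and $\gamma_\Xi=2w$ vanishes only at $0$.

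Put $u\coloneqq\Re\T$. Differentiating the Poisson integral gives, for $x>0$,
\[
\partial_yu(x,0)=\frac1\pi\int_\R\frac{2xt\,w(t)}{(x^2+t^2)^2}\,dt,\qquad\text{and so}\qquad b\coloneqq\partial_x\partial_yu(0,0)=\frac2\pi\int_\R\frac{w(t)}{t^3}\,dt .
\]
We have $b>0$ because $w(t)>w(-t)$ for $t>0$. Near the origin,
\[
\partial_\omega\gamma(\xi,\omega)=2w'(\omega)-b\,\xi\,(1+o(1)).
\]
Hence stationary points near the origin satisfy $\xi\asymp|\omega|^{2n-1}$ when $\xi\ge0$. By Lemma~\ref{lem:trans}, zeros satisfy $\xi\asymp\omega^{2n}$. Therefore $\xi_{k+1}\asymp\omega_k^{2n}\asymp\xi_k^{2n/(2n-1)}$.

A run that starts near the origin stays near it. If $\omega_k\ne0$, then $\xi_{k+1}>0$. The two relations above show that $\omega_k$ is not stationary for $\gamma_{\xi_{k+1}}$ and that $\omega_{k+1}\ne0$. So the run is infinite and converges to $0$.

In discrete time, take $\T((z-1)/(z+1))$. With $z=\eul^\zeta$, its argument is $\zeta/2+\bigO(\zeta^3)$. Again $\Xi=0$, the only zero of $\gamma_\Xi$ is $0$, it has order $2n$, and $\partial_\xi\partial_\omega\gamma(0,0)\ne0$. The same argument applies.
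\end{proof}

Real data can also be slow. For $\T(s)=(\sigma^2+1)(\sigma^2+3)/8$ with $\sigma=(1-s)/(1+s)$, we have $\Re\T(\ii t)=((1-t^2)/(1+t^2))^4$ and $\T''(\ii)=\ii/2$. The proof above then gives Q-order exactly $4/3$ at $\omega=\pm1$.

\subsection{Slow convergence at other limit points}

From now on we use \emph{local subroutines}: the contraction returns the nearest sign change, and the expansion returns a minimizer over an adjacent negative interval. A run stops only at a local minimizer. These choices satisfy Assumptions~\ref{asm:sign} and~\ref{asm:stop}.

\begin{theorem}
\label{thm:slow}
There is a continuous-time system of order $2$ with a run for which $e_{k+1}/e_k\to2(\sqrt5-2)$. There is a discrete-time system of order $3$ with a run for which $k^2e_k\to6$.
\end{theorem}
\begin{proof}
In continuous time, let $F(s)=s^2(s+4-2\ii)/(s+1+\ii)^2$. Then $\T=F-s$ is proper, $\Xiub=2$, and
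\[
\gamma/2=y^2+4xy-x^2+\bigO(|s|^3).
\]
For small $x<0$, the local minimizer is $y=-2x+\bigO(x^2)$, and its value is negative. At this frequency, the nearest sign change to the right of $x$ is at $(2-\sqrt5)y+\bigO(x^2)=2(\sqrt5-2)x+\bigO(x^2)$. There $\partial_y\gamma\ne0$, so the run continues, and the first claim follows.

In discrete time, write $z=\eul^\zeta$ with $\zeta=x+\ii y$, so that $\xi=1-\eul^x$. Let
\[
\T(z)=t+\tfrac{\ii-3}4t^2+\tfrac{7-3\ii}{12}t^3,\qquad t=z^{-1}-1 .
\]
Then $\Xiub=1$ and $\T=-\zeta+\frac{\ii-1}4\zeta^2+\bigO(\zeta^4)$. Hence
\[
\gamma/2=\tfrac14(x-y)^2+\tfrac16x^3+\bigO(|\zeta|^4).
\]
For small $x<0$, the local minimizer is $y=x+\bigO(x^3)$, with negative value. The nearest sign change to the right is at $x+\sqrt{2/3}\,|x|^{3/2}(1+o(1))$, where $\partial_y\gamma\ne0$. So $|x_k|^{-1/2}$ increases by $1/\sqrt6+o(1)$ in each iteration, and $e_k/|x_k|\to1$.
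\end{proof}

\subsection{Quadratically many restarts}

The last example uses two harmonic functions whose zero sets form a grid. It is similar in spirit to Wilmshurst's harmonic polynomials with $n^2$ zeros \cite{Wil98}.

\begin{theorem}
\label{thm:many}
For every $k\ge1$, there is a continuous-time system with $m=1$ and $n\le102k$ with the following property. For all sufficiently small $\tau\ge0$, some choice of negative intervals makes the HEC-based algorithm with local subroutines perform more than $k^2$ runs.
\end{theorem}
\begin{proof}
Let $u\coloneqq\Re F=\gamma/2$. The level $x$ increases during the algorithm. We say that a closed frequency interval $J$ \emph{traps $x$ below $\bar x$} if $u(x,\cdot)$ is negative somewhere in $J$, while $u>0$ on $[x,\bar x]\times\partial J$ and on $\{\bar x\}\times J$. Then $J$ contains a negative interval at level $x$. A run started in that interval stays in $J$ and ends below $\bar x$, by a margin that depends only on $J$ and $\bar x$.

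Put $\delta\coloneqq\eul^{-4\pi(k+1)}$ and
\[
u_0\coloneqq\Re(-\ii\eul^{\ii s}+\delta\eul^s)=\eul^{-y}\sin x+\delta\eul^x\cos y .
\]
Define $x_j\coloneqq2\pi j$, $y_l\coloneqq(2l-1)\pi$, $J_l\coloneqq[y_l-\pi,y_l+\pi]$ and $h_{j,l}\coloneqq\frac12\delta\eul^{x_j+y_l}$. For $1\le j,l\le k$ we have $h_{j,l+1}<\eul^{-3\pi}$, and at $x=x_j+h$,
\begin{alignat*}{2}
u_0&\le\eul^{-y_l}h-\delta\eul^{x_j}\le-\delta&\qquad&\text{if }0\le h\le h_{j,l},\ y=y_l,\\
u_0&\ge\delta\eul^x\ge\delta&&\text{if }0\le h\le h_{j,l+1},\ y\in\partial J_l,\\
u_0&\ge\delta\eul^{x_j}(\eul^\pi/4-2)\ge\delta&&\text{if }h=h_{j,l+1},\ y\in J_l .
\end{alignat*}
The last line uses $\sin h\ge h/2$ and $\eul^h\le2$. All these points lie in the square $S\coloneqq[0,2\pi(k+1)]^2$, on which $|s|\le18k$.

Let $p$ be the Taylor polynomial of $-\ii\eul^{\ii s}+\delta\eul^s$ of degree $d=100k$. On $S$, its error is at most $2\sum_{l>d}(18\eul k/l)^l\le2^{1-d}<\delta/4$. With $b_j\coloneqq x_j+h_{j,1}/2$ and $r_j\coloneqq(b_j+1)(b_j+2)$, set
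\[
\T(s)\coloneqq2+\frac{\kappa\,p(s)}{(1+s/R)^{d+1}}-\sum_{j=1}^k\frac{r_j}{s+1-\ii jY}.
\]
A minimal realization has $n\le102k$, and $\Xiub=2$ if $R>1$. Choosing first $R$, then $\kappa$, and then $Y$ large gives $|u/\kappa-u_0|<\delta$ on $S$. So $J_l$ traps every level in $[x_j,x_j+h_{j,l}]$ below $x_j+h_{j,l+1}$.

The sum in $\T$ provides the passage from one $j$ to the next. Let $J_j'\coloneqq[jY-r_j,jY+r_j]$. As $Y\to\infty$, the difference between $u$ and
\[
u_j\coloneqq x+2-\frac{r_j(x+1)}{(x+1)^2+(y-jY)^2}
\]
tends to zero uniformly on $(-1,x_{k+1}]\times J_j'$. On $\partial J_j'$ we have $u_j\ge\frac12$. On $J_j'$ we have $u_j\ge x+2-r_j/(x+1)$, with equality at $y=jY$. This lower bound increases with $x$ and vanishes at $b_j$. So for large $Y$, the interval $J_j'$ traps every level in $(-1,x_j]$ below $x_j+h_{j,1}$.

List the numbers $x_j$ and $x_j+h_{j,l}$, for $1\le j,l\le k$, as $a_1<\dots<a_N$, where $N=k(k+1)$. Put $a_0\coloneqq-1$ and $a_{N+1}\coloneqq x_{k+1}$. We have shown that each level in $(a_{i-1},a_i]$, $1\le i\le N$, is trapped below a level not exceeding $a_{i+1}$. Start in $(a_0,a_1]$, which contains the default starting level for small $\tau>0$, and always use the corresponding trap. If $\tau$ is small compared with the margins, the $i$th run starts at a level not exceeding $a_i$. Since $\gamma$ takes negative values at all these levels, at least $N>k^2$ runs are performed.
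\end{proof}

Appending decoupled static channels with $D=2I$ gives the same lower bound for every $m$.

\section{Conclusion}
\label{sec:conclusion}

Both fast methods for $\Xi$ converge globally, as Mitchell and Van Dooren conjectured. Their worst-case rates, however, rank them in the opposite order from the generic results known before. The midpoint iteration is always quadratic, whereas the exact worst-case order of HEC at $\Xi$ is $2n/(2n-1)$. Centering instead of minimizing restores the quadratic rate while keeping the inner iterations free of large eigenvalue problems. Our analysis is in exact arithmetic, and we have not tested the centered method numerically.

Some questions remain. We do not know whether Assumptions~\ref{asm:sign} and~\ref{asm:stop} are needed for the bound on the number of runs, although neither is needed for convergence when restarts use a longest interval. The lower bound in Theorem~\ref{thm:many} relies on an unfavorable choice of intervals, and the longest-interval rule may admit a smaller bound. Finally, the constant $k_\star$ in Corollary~\ref{cor:centered} depends on the system and on $\xi_0$, and we have no explicit estimate for it.

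\end{document}
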